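\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbf I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Nz}[1]{\|#1\|_0}
\newcommand{\Nf}[1]{\|#1\|_{L^4}}
\newcommand{\Ni}[1]{\|#1\|_{L^\infty}}
\newcommand{\Ns}[1]{\|#1\|_*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A breakdown criterion for an Oldroyd-B fluid in terms of the vorticity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Beale-Kato-Majda criterion holds in its original form for the Oldroyd-B model in $\R^3$, without stress diffusion. If the conformation tensor is initially positive definite, a solution in $H^m(\R^3)$, $m\ge3$, can break down only if the time integral of the $L^\infty$-norm of the vorticity diverges. The same is true of the weaker $\dot B^0_{\infty,\infty}$-norm. No bound on the stress is assumed, and the result covers creeping and inertial flows at every Weissenberg number. For creeping flows with an arbitrary symmetric initial stress, we obtain a criterion in which the positive part of the stress enters only through a logarithm.
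\end{abstract}

\section{Introduction}

The Oldroyd-B model couples a viscous incompressible solvent to a polymeric stress $\sigma$, which is carried and stretched by the velocity $u$. The stress does not diffuse, so that in questions of regularity the model resembles the Euler equations. For the latter, Beale, Kato and Majda (BKM) \cite{BKM} proved that a smooth solution can break down at a finite time $T^*$ only if the vorticity $\omega=\nabla\times u$ satisfies
\begin{equation}
\int_0^{T^*}\Ni{\omega}\,dt=\infty. \label{eq:BKM}
\end{equation}
For the Oldroyd-B model in the creeping flow regime, Kupferman, Mangoubi and Titi \cite{KMT} proved that breakdown requires
\begin{equation}
\int_0^{T^*}\Ni{\sigma}\,dt=\infty. \label{eq:KMT}
\end{equation}
A large stress need not produce a fast flow, since its divergence may be balanced by the pressure. Indeed, the vorticity of a creeping flow depends on only two of the six components of each Fourier mode of $\sigma$. Thus \eqref{eq:KMT} leaves room for a singularity of the stress in a flow whose vorticity stays bounded.

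The purpose of this paper is to rule out such singularities. For initial data with a positive definite conformation tensor, which is the physical case, we prove that breakdown requires \eqref{eq:BKM}, with or without inertia. More precisely, if $\Delta_j$ are the Littlewood-Paley projections, then
\[
\sum_{j=1}^n\int_0^{T^*}\Ni{\Delta_j\omega}\,dt\ge c_0n-K\qquad\text{for all }n,
\]
with an absolute constant $c_0>0$ (Theorem~\ref{th:main}). For creeping flows we also strengthen \eqref{eq:KMT} without any sign condition on the data (Theorem~\ref{th:sign}).

The difficulty is the following. Let $V(t)=\int_0^t(1+\Ni{\nabla u})\,ds$. The stress is bounded by a multiple of $e^{2V}$, and the usual energy estimates have $\int\Ni\sigma\,dt$ in the exponent. They therefore bound Sobolev norms by a double exponential of $V$, whereas the BKM argument recovers only one logarithm. We prove a bound that is a single exponential of $V$. To do so we differentiate along vector fields frozen into the fluid, which makes the estimates independent of the size of the stress. One term resists estimation at a fixed time, and we treat it as a Young integral.

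Earlier criteria control either the stress or the Lipschitz norm of the velocity. Chemin and Masmoudi \cite{CM} obtained a stress criterion for two-dimensional inertial flows. Lei, Masmoudi and Zhou \cite{LMZ} weakened the $L^\infty$-norm in it to $BMO$, and also to the conditions introduced for Newtonian fluids in \cite{KOT,Pla}. For the inertial model without relaxation, Chen and Zhang \cite{CZ} showed that breakdown requires $V\to\infty$, and the criteria in \cite{FZZ,WXYY} combine a bounded deformation gradient with a Serrin condition. The statement closest to ours is due to Peng \cite{Peng}, who shows on the three-dimensional torus, for a positive conformation tensor, that $\int\|\omega\|_{B^0_{\infty,1}}dt$ diverges at breakdown. That norm dominates $\Ni{\nabla u}$, so the difficulty just described does not arise. In magnetohydrodynamics, a criterion of the form \eqref{eq:BKM} is known when the magnetic field diffuses \cite{LZ}.

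\section{The model}

We write $D_t=\partial_t+u\cdot\nabla$ and $L=\nabla u$, where $(\nabla z)_{ij}=\partial_jz_i$. For a matrix $Z$ we set $\sk Z=Z-Z^T$. The equations, posed in $\R^3$, are
\begin{equation}
\begin{gathered}
\rho D_tu=-\nabla p+\nu_s\Delta u+\div\sigma,\qquad \div u=0,\\
D_t\sigma-L\sigma-\sigma L^T=-\kappa\sigma+G(L+L^T).
\end{gathered}\label{eq:model}
\end{equation}
Here $\sigma$ is symmetric, $\rho\ge0$ is the density, $\nu_s>0$ is the solvent viscosity, $G>0$ is the elastic modulus, and $\kappa=1/\lambda\ge0$ is the inverse relaxation time. The system of \cite{KMT} is the case $\rho=0$, $G=\nu_p/\lambda$.

We denote the $H^m(\R^3)$-norm by $\|\cdot\|_m$ and the $L^2$ inner product by $(\cdot,\cdot)$. Throughout, $m\ge3$ is an integer and $\sigma_0\in H^m$. If $\rho>0$, a divergence-free $u_0\in H^m$ is also given. By \cite{KMT} for $\rho=0$ and \cite{CM} for $\rho>0$, there is a maximal solution with
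\[
\sigma,\ \rho u\in C([0,T^*);H^m),\qquad \nabla u\in L^2_{\rm loc}([0,T^*);H^m),
\]
and $\|\sigma\|_m+\rho\|u\|_m$ is unbounded if $T^*<\infty$. When $\rho=0$, terms containing $\rho$ are omitted, $u$ vanishes at infinity, and $\nabla u$ is obtained from $\sigma$ by a smooth Fourier multiplier of degree zero.

After dividing by $\nu_s$ and changing the unit of time, we may assume that $\nu_s=1$ and $\kappa,G\le1$. Time integrals of $\nabla u$ are unaffected. The tensor $A=\sigma+G\Id$, a multiple of the conformation tensor, satisfies
\begin{equation}
D_tA=LA+AL^T-\kappa A+\beta\Id,\qquad \beta=\kappa G\le1. \label{eq:A}
\end{equation}
We call the data \emph{admissible} if $A(x,0)$ is positive definite for every $x$. It is then uniformly so, because $\sigma_0$ vanishes at infinity. The curl of the momentum equation reads
\begin{equation}
\sk\nabla f=g-\Delta\Omega,\qquad f=\div A,\quad \Omega=\sk L,\quad g=\rho\,\sk\nabla D_tu. \label{eq:curl}
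\end{equation}
For creeping flows $g=0$.

Let $X_{t,s}$ be the flow map from time $s$ to time $t$; it preserves volume. A vector field $Y$ is \emph{frozen} if $D_tY=LY$, that is, if $Y(t)\circ X_{t,s}=(\nabla X_{t,s})Y(s)$. The divergence of a frozen field is constant along trajectories, and the Lie bracket of two frozen fields is frozen.

By a \emph{family} we mean vector fields $Y_a$, indexed by a space with a finite measure $\mu$ and bounded in $\R^3+H^3(\R^3)$, such that
\[
S=Y_a\otimes Y_a
\]
is uniformly positive definite. \emph{A repeated index $a$ or $b$ is always integrated against $\mu$, and the pointwise norm $|\cdot|$ includes the $L^2(\mu)$-norm in each suppressed index.} We set
\begin{gather*}
\nabla_a=Y_a\cdot\nabla,\qquad \nabla_Y\phi=(\nabla_a\phi)_a,\qquad H_a=\nabla Y_a,\qquad d_a=\tr H_a,\\
\cL=\div(S\nabla\,\cdot\,)=(\nabla_a+d_a)\nabla_a,\qquad Q=\nabla\div S,\qquad c_{ab}=\big|S^{-1/2}[Y_a,Y_b]\big|.
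\end{gather*}
The operators act on tensors entry by entry. The definition of $c$ and the product rule give
\begin{gather}
|[\nabla_a,\nabla_b]\phi|\le c_{ab}|\nabla_Y\phi|,\label{eq:bracket}\\
\nabla\cL z=\cL\nabla z+2(\nabla_a\nabla z)H_a+(\nabla z)Q.\label{eq:comm}
\end{gather}

For admissible data, $A(t)$ is the tensor $S$ of a natural family. Let $Y_i$, $i=1,2,3$, be the frozen fields that start from the columns of $A(0)^{1/2}$. Let $Y_{s,i}$ be the frozen field that equals the coordinate vector $e_i$ at time $s$. Then \eqref{eq:A} gives the classical Lagrangian formula for the stress (cf.\ \cite{CS}),
\begin{equation}
A(t)=\sum_{i=1}^3\Big(e^{-\kappa t}\,Y_i\otimes Y_i+\beta\int_0^te^{-\kappa(t-s)}\,Y_{s,i}\otimes Y_{s,i}\,ds\Big).\label{eq:memory}
\end{equation}
These fields, with the measure $\mu_t$ defined by the weights in \eqref{eq:memory}, form the \emph{memory family} at time $t$.

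\section{A singly-exponential estimate}\label{sec:exp}

Fix a finite $T\le T^*$ and consider times $t<T$. The letter $C$ denotes constants that depend at most on $m$. The letter $K$ denotes constants that may also depend on the data, the parameters and $T$. We write $P$ for any quantity of the form
\[
P=Ke^{CV(t)},\qquad V(t)=\int_0^t(1+\Ni L)\,ds.
\]
All three may change from line to line.

\begin{thm}\label{th:exp}
For admissible data and every $t<T$,
\[
\|\sigma(t)\|_m+\rho\|u(t)\|_m\le K\exp\Big(C\int_0^t\Ni{\nabla u}\,ds\Big).
\]
\end{thm}

The proof has five steps, which we state first and then carry out in turn. The standard inequalities that we use are listed in Appendix~\ref{app}.

\paragraph{Subsection~\ref{ss:energy}}
For the memory family, let $E_k=\rho\Nz{\nabla^ku}^2+\Nz{\nabla^kY}^2$. At the level of one derivative, energy estimates suffice.

\begin{prop}\label{pr:low}
For admissible data, $\rho\Nz u^2+\int_0^t\Nz L^2\,ds\le K$ and
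\[
\Ni A+\Nz\sigma+E_1+\int_0^t\big(\Nz{\nabla^2u}^2+\Nz g^2\big)\,ds\le P.
\]
\end{prop}

\paragraph{Subsection~\ref{ss:GN}}
We prove an interpolation inequality whose constant depends neither on the size of $S$ nor on its condition number.

\begin{prop}\label{pr:GN}
For every family and every $\phi\in H^2(\R^3)$,
\[
\Nf{\nabla_Y\phi}^2\le C\Ni\phi\Nz{\cL\phi}+C\Ni\phi^2\big(\Nf c+\Nf d\big)^2.
\]
\end{prop}

\paragraph{Subsection~\ref{ss:block}}
The central step concerns a time interval during which the fluid is only slightly deformed. The integral of $\Ni\sigma$ over this interval may be arbitrarily large. Admissibility is not assumed here.

\begin{prop}\label{pr:block}
There are absolute constants $\eta\in(0,1)$ and $C$ with the following property. Let $I=[t_0,t_1]\subset[0,T^*)$. Suppose that $A(t_0)=S(t_0)-\zeta\Id$ for some family and some constant $\zeta\ge0$. Continue the fields of this family to $I$ as frozen fields, keeping $\mu$ fixed. Let $M_0>0$ satisfy
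\[
\Nz{\nabla f(t_0)}+\Nf{H(t_0)}^2+\Nf{c(t_0)}^2\le M_0,
\]
and suppose that $\int_I\chi\,dt\le\eta$, where
\[
\chi=(1+\zeta+\Ni L)\Big(1+\frac{\Nz g}{M_0}\Big)+\Ni{S(t_0)}\frac{\Nz g^2}{M_0^2}.
\]
Then
\[
\sup_I\big(\Nz{\nabla f}+\Nf H^2\big)+\int_I\Nz{\nabla^2L}\,dt\le CM_0.
\]
\end{prop}

\paragraph{Subsection~\ref{ss:iter}}
We cover $[0,t]$ by at most $K+CV(t)$ such intervals, and obtain:

\begin{prop}\label{pr:L4}
For admissible data, the memory family satisfies $\Nf{\nabla Y}\le P$.
\end{prop}

\paragraph{Subsection~\ref{ss:high}}
With this bound the higher energy estimates close, and Theorem~\ref{th:exp} follows.

\subsection{Energy estimates}\label{ss:energy}

In this subsection we prove Proposition~\ref{pr:low}. The free energy density $\Psi=\tr(A-G\log(A/G)-G\Id)$ is nonnegative and integrable (cf.\ \cite{HL}). By \eqref{eq:A},
\[
D_t\Psi=2\,\sigma:L-\kappa\tr(A-2G\Id+G^2A^{-1})\le2\,\sigma:L.
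\]
Hence $\frac{d}{dt}(\rho\Nz u^2+\int\Psi)+2\Nz L^2\le0$, which is the first assertion. Gronwall's inequality in \eqref{eq:A} and \eqref{eq:model} then gives $\Ni A+\Nz\sigma\le P$. Likewise $\Ni{Y_a}\le P$ for each $a$.

By \eqref{eq:memory}, $f=\nabla_aY_a+Z$ with $Z=d_aY_a$. The fields $Y_{s,i}$ are divergence-free. Therefore $e^{\kappa t}Z$ is frozen, and its initial value lies in $H^{m-1}$. Using \eqref{eq:transport}, we get
\begin{equation}
\Ni Z+\Nz Z\le P,\qquad \Nz{\nabla^{k-1}Z}\le P\Big(1+\int_0^t\Nz{\nabla^ku}\,ds\Big)\quad(2\le k\le m).\label{eq:Z}
\end{equation}

Let $\partial^k$ be a derivative of order $1\le k\le m$. Apply it to the momentum equation and to $D_tY_a=\nabla_au$, and test with $\partial^ku$ and $\partial^kY_a$ respectively. As in the case without relaxation \cite{LLZ}, the terms of highest order combine:
\[
(\nabla_a\partial^kY_a,\partial^ku)+(\nabla_a\partial^ku,\partial^kY_a)=-(d_a\partial^kY_a,\partial^ku).
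\]
The time dependence of $\mu_t$ makes a nonpositive contribution, since the fields $Y_{s,i}$ are constant when they are created. Estimating the inertial term by \eqref{eq:Moser}, we find
\begin{equation}
\begin{split}
E_k'+\Nz{\nabla^{k+1}u}^2\le{}&C\Ni LE_k+C\Nz{\nabla^{k-1}Z}^2\\
&+C\sum_{j=2}^k\int|\nabla^ju|\,|\nabla^{k+1-j}Y|\,|\nabla^kY|\\
&+C\sum_{j=1}^k\int|\nabla^ku|\,|\nabla^jY|\,|\nabla^{k+1-j}Y|.
\end{split}\label{eq:Ek}
\end{equation}
For $k=m$ this holds in integrated form, by the usual mollification of the transport equation. For $k=1$ the right-hand side is at most $C\Ni LE_1+P$. Thus $E_1+\int_0^t\Nz{\nabla^2u}^2\le P$, and in particular $\Nz{\nabla A}\le P$.

It remains to estimate $g$ when $\rho>0$. We use the effective viscous flux, as in \cite{FZZ,WXYY}. Let $\mathbb P$ be the Leray projection and $q=\Delta u+\mathbb Pf=\rho\,\mathbb PD_tu$. Then $g=\sk\nabla q$ and
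\[
\partial_tq-\rho^{-1}\Delta q=\mathbb P\div\big(\partial_tA-\nabla(u\cdot\nabla u)\big).
\]
Since $\Nz{\nabla u}\le P$, inequality \eqref{eq:GN} gives $\Ni u\le P\Nz{\nabla^2u}^{1/2}$. It follows that
\[
\Nz{\partial_tA}\le P\big(1+\Nz{\nabla^2u}^{1/2}\big),\qquad \Nz{\nabla(u\cdot\nabla u)}\le P\Nz{\nabla^2u}^{3/2}.
\]
Moreover $\Nz{\nabla^2u}\le\Nz q+P$, so
\[
\frac d{dt}\Nz q^2+\rho^{-1}\Nz{\nabla q}^2\le P\big(1+\Nz{\nabla^2u}^2\big)\big(1+\Nz q\big).
\]
Integration gives $\sup\Nz q^2+\int_0^t\Nz{\nabla q}^2\le P(1+\sup\Nz q)$, the suprema being over $[0,t]$. Hence $\int_0^t\Nz g^2\le P$.

\subsection{An interpolation inequality for a family of vector fields}\label{ss:GN}

We prove Proposition~\ref{pr:GN}. By density we may take $\phi\in C_c^\infty$. Put
\begin{gather*}
\xi_a=\nabla_a\phi,\qquad U=\nabla_a\xi_a=\cL\phi-d_a\xi_a,\\
\ell=\Nf\xi,\qquad \Sigma=\Nz{\nabla_Y\xi},\qquad \Gamma=\Nf c+\Nf d.
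\end{gather*}
The adjoint of $\nabla_a$ is $-(\nabla_a+d_a)$. Two integrations by parts, as in Bochner's identity, give
\[
\Nz U^2=\int\Big((\nabla_a\xi_b)(\nabla_b\xi_a)+d_a\xi_b\nabla_b\xi_a+\xi_b[\nabla_a,\nabla_b]\xi_a-d_b\xi_bU\Big).
\]
Since $\nabla_a\xi_b-\nabla_b\xi_a=[\nabla_a,\nabla_b]\phi$, the first term of the integrand is at least $|\nabla_Y\xi|^2-\frac12|c|^2|\xi|^2$ by \eqref{eq:bracket}. Again by \eqref{eq:bracket}, the third is bounded in absolute value by $|\xi|\,|c|\,|\nabla_Y\xi|$. Therefore
\[
\Sigma^2\le\Nz U^2+\tfrac12\Gamma^2\ell^2+\Gamma\ell\,(\Sigma+\Nz U).
\]
As $\Nz U\le\Nz{\cL\phi}+\Gamma\ell$, we get $\Sigma\le C(\Nz{\cL\phi}+\Gamma\ell)$. Finally,
\[
\ell^4=\int|\xi|^2\xi_a\nabla_a\phi=-\int\phi\big(|\xi|^2\cL\phi+2\xi_a\xi_b\nabla_a\xi_b\big)\le C\Ni\phi\,\ell^2\big(\Nz{\cL\phi}+\Gamma\ell\big).
\]
Dividing by $\ell^2$ and solving the resulting quadratic inequality for $\ell$ proves the proposition.

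\subsection{Intervals of small deformation}\label{ss:block}

We now prove Proposition~\ref{pr:block}. All constants in this subsection are absolute and independent of $\eta\le1$, which is chosen at the end. Let
\[
M=\max\Big\{M_0,\ \sup_I\big(\Nz{\nabla f}+\Nf H^2\big)\Big\}<\infty.
\]
For $s<t$ in $I$ we write $v=\int_s^t\chi$, so that $t-s\le v\le\eta$. We denote by $\delta\phi=\phi(t)\circ X_{t,s}-\phi(s)$ the increment of $\phi$ along trajectories.

\paragraph{Step 1: the equation for the curl of the elastic force.}
By \eqref{eq:curl} and \eqref{eq:divcurl}, $\Nz{\nabla^2L}\le C(M+\Nz g)$. Together with \eqref{eq:GN}, this gives
\begin{equation}
(1+\zeta+\Ni L)\Nz{\nabla^2L}+\Nf{\nabla L}^2\le CM\chi.\label{eq:L}
\end{equation}
Let $B=e^{\kappa(t-t_0)}A-S$. Since $D_tS=LS+SL^T$,
\[
D_tB=LB+BL^T+\beta e^{\kappa(t-t_0)}\Id,\qquad B(t_0)=-\zeta\Id.
\]
Thus $\Ni S\le C\Ni{S(t_0)}$ and $\Ni B\le C(1+\zeta)$ on $I$. From \eqref{eq:transport}, \eqref{eq:L} and Gronwall's inequality,
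\begin{equation}
\Nz{D_t\nabla^2B}\le CM\chi,\qquad \Nz{\nabla^2B}\le C\eta M,\qquad\Nz Q\le CM.\label{eq:B}
\end{equation}
The divergence of the equation for $S$ is $D_t\div S=\cL u$. Differentiate this identity and $D_tY_a=\nabla_au$, using \eqref{eq:comm}:
\begin{equation}
\begin{aligned}
D_tH_a&=\nabla_aL+LH_a-H_aL,\\
D_tQ&=\cL L+2(\nabla_aL)H_a+LQ-QL.
\end{aligned}\label{eq:HQ}
\end{equation}
Taking traces, we obtain
\begin{equation}
D_t\tr Q=D_t\tr(H_aH_a).\label{eq:trace}
\end{equation}
Our main unknown is
\begin{equation}
w=\sk(Q+\nabla\div B)=e^{\kappa(t-t_0)}(g-\Delta\Omega).\label{eq:w}
\end{equation}
Eliminating $\nabla_aL$ from \eqref{eq:HQ} and using \eqref{eq:B}, we find
\begin{equation}
D_tw=\cL\Omega+2\sk\big((D_tH_a)H_a\big)+\mathcal R,\qquad\Nz{\mathcal R}\le CM\chi.\label{eq:Dw}
\end{equation}

\paragraph{Step 2: increments of $H$ and $Q$.}
Let $X=X_{t,s}$ and $\Phi=\nabla X$. Then $\Phi-\Id\in H^2(\R^3)$ and $\Ni{\Phi-\Id}\le Cv$. Because the fields are frozen and $X$ preserves volume,
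\begin{equation}
\nabla_a(s)(\phi\circ X)=(\nabla_a(t)\phi)\circ X,\qquad \cL(s)(\phi\circ X)=(\cL(t)\phi)\circ X.\label{eq:inv}
\end{equation}
Apply this to $\phi(x)=x$ and differentiate. With all operators taken at time $s$,
\begin{equation}
\begin{aligned}
\nabla_a\Phi&=(H_a(t)\circ X)\Phi-\Phi H_a(s),\\
\cL\Phi&=(Q(t)\circ X)\Phi-\Phi Q(s)-2(\nabla_a\Phi)H_a(s).
\end{aligned}\label{eq:Phi}
\end{equation}
The matrix field $(Q(t)\circ X)\Phi-Q(s)$ is the gradient of $\delta(\div S)$, and it differs from $\delta Q$ by at most $CvM$ in $L^2$. We apply \eqref{eq:divcurl} to it. In view of \eqref{eq:B}, \eqref{eq:trace} and \eqref{eq:w},
\begin{equation}
\Nz{\delta Q}\le\Nz{\delta w}+CM^{1/2}\Nf{\delta H}+CvM.\label{eq:dQ}
\end{equation}
Set $\ell=\Nf{\nabla_Y\Phi}$. By \eqref{eq:Phi} and \eqref{eq:dQ},
\[
\Nf{\delta H}\le\ell+CvM^{1/2},\qquad \Nz{\cL\Phi}\le\Nz{\delta w}+CM^{1/2}\ell+CvM.
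\]
The brackets $[Y_a,Y_b]$ are frozen, so $c_{ab}$ is constant along trajectories. Hence $\Nf c+\Nf d\le CM^{1/2}$ on $I$. Proposition~\ref{pr:GN}, applied to the entries of $\Phi-\Id$, gives $\ell^2\le Cv(\Nz{\delta w}+M^{1/2}\ell+vM)$. We conclude that
\begin{equation}
\Nf{\delta H}\le Cv^{1/2}\Nz{\delta w}^{1/2}+CvM^{1/2}\le Cv^{1/2}M^{1/2}.\label{eq:dH}
\end{equation}

\paragraph{Step 3: the dissipation.}
For a matrix field $\psi\in H^2(\R^3)$ define, at each time,
\[
\langle\psi\rangle^2=\Nz{\nabla_Y\nabla\psi}^2+M\Nf{\nabla\psi}^2,\qquad \cD=\Nz{\nabla_Y\nabla\Omega}^2+M^2\chi.
\]
By \eqref{eq:L}, $\langle\Omega\rangle^2\le C\cD$. Integrating by parts and using \eqref{eq:comm} and \eqref{eq:L},
\[
\big|(\Delta\Omega,\cL\psi)-(\nabla_a\nabla\Omega,\nabla_a\nabla\psi)\big|\le C\Nf{\nabla\Omega}\,M^{1/2}\langle\psi\rangle\le CM\chi^{1/2}\langle\psi\rangle.
\]
Next, $|\cL\psi|\le C|S|^{1/2}(|\nabla_Y\nabla\psi|+|H|\,|\nabla\psi|)$. The last term in the definition of $\chi$ therefore ensures that $|(g,\cL\psi)|\le CM\chi^{1/2}\langle\psi\rangle$. By \eqref{eq:w}, at every time $s\in I$,
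\begin{equation}
\big|e^{-\kappa(s-t_0)}(w,\cL\psi)+(\nabla_a\nabla\Omega,\nabla_a\nabla\psi)\big|\le CM\chi^{1/2}\langle\psi\rangle.\label{eq:pair}
\end{equation}
The choice $\psi=\Omega(s)$ gives
\begin{equation}
(w,\cL\Omega)\le-\tfrac12\cD+CM^2\chi.\label{eq:diss}
\end{equation}
We may also choose $\psi=\Omega(t)\circ X_{t,s}$, where $t\in I$ is earlier or later than $s$. In both cases \eqref{eq:inv} and \eqref{eq:Phi} hold, with $\Ni\Phi\le C$ and $\Nf{\nabla_Y\Phi}\le CM^{1/2}$. The chain rule then shows that $\langle\psi\rangle^2\le C\cD(t)$. Hence, by \eqref{eq:inv} and \eqref{eq:pair},
\begin{equation}
\big|\big(w(s),(\cL\Omega)(t)\circ X_{t,s}\big)\big|\le C\cD(s)^{1/2}\cD(t)^{1/2}\qquad\text{for all }s,t\in I.\label{eq:two}
\end{equation}

\paragraph{Step 4: the quadratic variation of $w$.}
From now on all fields are composed with $X_{t,t_0}$. This preserves their Lebesgue norms and turns $D_t$ into an ordinary time derivative, which we denote by a dot. Since $m\ge3$, \eqref{eq:HQ} and \eqref{eq:Dw} show that $w$ is a Lipschitz path in $L^2$ and $H$ is a Lipschitz path in $L^4(\R^3;L^2(\mu))$. For $s<t$ in $I$ put
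\[
\Theta=M^{-2}\int_s^t\cD.
\]
Then $t-s\le v\le\Theta$, and $v^{1/2}\le\Theta^{1/4}$ because $v\le1$. There is thus a least finite $\Lambda\ge1$ such that
\begin{equation}
\Nz{\delta w}\le\Lambda M\Theta^{1/2}\qquad\text{for all $s<t$ in $I$}.\label{eq:Lambda}
\end{equation}
We claim that $\Lambda\le C$.

Let $[\,\cdot\,]_p$ denote the $p$-variation on $[s,t]$ (see the appendix). By \eqref{eq:dH}, $\Nf{\delta H}\le C(\Lambda M)^{1/2}v^{1/2}\Theta^{1/4}$. As functions of the interval, $v$ and $\Theta$ are additive, and $(v^{1/2}\Theta^{1/4})^{4/3}=v^{2/3}\Theta^{1/3}$ is superadditive by H\"older's inequality. Therefore
\[
[w]_2\le\Lambda M\Theta^{1/2},\qquad [H]_2\le CM^{1/2},\qquad [H]_{4/3}\le C(\Lambda M)^{1/2}v^{1/2}\Theta^{1/4},
\]
where the middle bound comes from the last inequality in \eqref{eq:dH}.

Write \eqref{eq:Dw} as $\dot w=\cL\Omega+\dot J$. Since $\frac12+\frac34>1$, Young's estimate \eqref{eq:Young} applies to $\int\dot H_aH_a$. It gives
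\[
\Nz{\delta J}\le CM^{1/2}[H]_{4/3}+CMv\le C\Lambda^{1/2}Mv^{1/2}\Theta^{1/4}.
\]
By superadditivity, $[J]_{4/3}$ obeys the same bound. A second use of \eqref{eq:Young} shows that every Lipschitz path $z$ in $L^2$ satisfies
\begin{equation}
\Big|\int_s^t(z,\dot J)\,dr\Big|\le C\Big(\sup_{[s,t]}\Nz z+[z]_2\Big)\Lambda^{1/2}Mv^{1/2}\Theta^{1/4}.\label{eq:J}
\end{equation}

Let $\bar t=(s+t)/2$, and let $r^*=s+t-r$ be the reflection of $r$ about $\bar t$. Integrating the derivative of $\Nz{w(r)-w(r^*)}^2$ over $[\bar t,t]$, we obtain
\[
\Nz{\delta w}^2=2\int_s^t(z,\dot w)\,dr,\qquad z(r)=\operatorname{sgn}(r-\bar t)\,\big(w(r)-w(r^*)\big).
\]
The path $z$ is Lipschitz and vanishes at $\bar t$, and $\sup\Nz z+[z]_2\le C[w]_2$. By \eqref{eq:two}, the part $\cL\Omega$ of $\dot w$ contributes at most
\[
C\int_s^t\big(\cD(r)+\cD(r^*)\big)\,dr\le CM^2\Theta.
\]
By \eqref{eq:J}, the part $\dot J$ contributes at most $C\Lambda^{3/2}M^2v^{1/2}\Theta^{3/4}\le C\Lambda^{3/2}M^2\Theta$. The minimality of $\Lambda$ now gives $\Lambda^2\le C\Lambda^{3/2}$, which proves the claim.

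\paragraph{Step 5: conclusion.}
Let $\Theta_I$ be the value of $\Theta$ for the whole interval $I$. Integrate $(w,\dot w)$ over $I$, using \eqref{eq:diss}, and \eqref{eq:J} with $z=w$:
\[
M^2\Theta_I\le\Nz{w(t_0)}^2+CM^2\Big(\eta+\eta^{1/2}\big(\Theta_I^{1/4}+\Theta_I^{3/4}\big)\Big).
\]
Absorbing the powers of $\Theta_I$ on the left, we get $M^2\Theta_I\le CM_0^2+C\eta^{2/3}M^2$. By \eqref{eq:Lambda}, $\Nz{\delta w}\le CM_0+C\eta^{1/3}M$ for all $s<t$ in $I$. We insert this, with $s=t_0$, into \eqref{eq:dQ}, and use \eqref{eq:dH} and \eqref{eq:B}. Since $Q(t_0)=\nabla f(t_0)$, the result is
\[
M\le CM_0+C\eta^{1/3}M.
\]
For a sufficiently small absolute $\eta$, we conclude that $M\le CM_0$. The bound on $\int_I\Nz{\nabla^2L}$ follows from \eqref{eq:L}. This proves Proposition~\ref{pr:block}.

\subsection{Iteration}\label{ss:iter}

We prove Proposition~\ref{pr:L4}. Let $h=|H|$ and $\gamma=|c|$, computed at each time for the memory family at that time, and set
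\[
\cM=\Nz{\nabla f}+\Nf h^2+\Nf\gamma^2.
\]

We first estimate the growth of $\gamma$. Let $\alpha(0)>0$ be a lower bound for the eigenvalues of $A(0)$, and let $\alpha'=\beta-(2\Ni L+\kappa)\alpha$. By \eqref{eq:memory}, $A\ge\alpha\Id$. The function $\theta=\beta/\alpha$ equals $(\log\alpha)'+2\Ni L+\kappa$, and $\alpha\le\alpha(0)+t$. Hence
\begin{equation}
\int_0^t\theta\,ds\le K+2V(t).\label{eq:theta}
\end{equation}
For a frozen field $W$, \eqref{eq:A} gives
\[
D_t(W\cdot A^{-1}W)=\kappa\,W\cdot A^{-1}W-\beta|A^{-1}W|^2.
\]
We apply this to $W=[Y_a,Y_b]$ and integrate against $\mu_t\otimes\mu_t$. The existing weights of this measure decay at the rate $2\kappa$. The newly created fields have the brackets $[e_i,Y_b]=\partial_iY_b$. Therefore
\begin{equation}
D_t\gamma^2\le-\kappa\gamma^2+2\beta\sum_i|A^{-1/2}\partial_iY|^2\le2\theta h^2.\label{eq:gamma}
\end{equation}

Now fix $t$, and put $\cM^*=\sup_{[0,t]}\cM$ and $A^*=\sup_{[0,t]}\Ni A$. By \eqref{eq:GN}, \eqref{eq:curl} and Proposition~\ref{pr:low},
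\[
\int_0^t\Ni L^2\,ds\le C\int_0^t\Nz{\nabla^2u}\,(\cM^*+\Nz g)\,ds\le P(1+\cM^*).
\]
By the Cauchy-Schwarz inequality and \eqref{eq:theta}, we can choose a number $M_*$, with $1+\cM(0)\le M_*\le P(1+\cM^*)^{1/2}$, such that
\[
\chi_*=(1+\Ni L)\Big(1+\frac{\Nz g}{M_*}\Big)+A^*\frac{\Nz g^2}{M_*^2}+\theta
\]
satisfies $\int_0^t\chi_*\le K+3V(t)$. Divide $[0,t]$ into $n\le K+CV(t)$ intervals, on each of which $\int\chi_*\le\eta$.

Let $I=[t_0,t_1]$ be one of them. Proposition~\ref{pr:block} applies to the memory family at time $t_0$, with $\zeta=0$ and $M_0=\max\{M_*,\cM(t_0)\}$. It bounds by $CM_0$ both $\Nz{\nabla f}$ and the contribution to $\Nf h^2=\Nz{h^2}$ of the fields present at time $t_0$, whose weights only decrease.

The fields $Y_{s,i}$ with $s\in I$ have total weight at most $3$ and are bounded by $C$ on $I$. By \eqref{eq:GN} and \eqref{eq:transport}, each of them satisfies
\[
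\Nf{\nabla Y_{s,i}}^2\le C\Nz{\nabla^2Y_{s,i}}\le C\int_I\Nz{\nabla^2L}\le CM_0.
\]
Thus $\Nf h^2\le CM_0$ on $I$. Integrating \eqref{eq:gamma} along trajectories gives $\Nf\gamma^2\le CM_0$ as well.

We have shown that $\sup_I\cM\le C\max\{M_*,\cM(t_0)\}$. After $n$ steps,
\[
\cM^*\le C^nM_*\le P(1+\cM^*)^{1/2}.
\]
Hence $\cM^*\le P$, which proves Proposition~\ref{pr:L4}.

\subsection{Higher derivatives}\label{ss:high}

We show by induction on $k\le m$ that
\[
\cX_k^2=1+\sup_{[0,t]}E_k+\int_0^t\Nz{\nabla^{k+1}u}^2\,ds\le P.
\]
The case $k=1$ is contained in Proposition~\ref{pr:low}. Let $k\ge2$, and assume the bound at all lower orders. Then $\Nz{\nabla^{k-1}Z}\le P$ by \eqref{eq:Z}. Proposition~\ref{pr:L4} and \eqref{eq:Lad} give, for $2\le j<k$,
\begin{align*}
\|\nabla^ju\|_{L^2_tL^4_x}&\le P,&\|\nabla^ku\|_{L^2_tL^4_x}&\le P\cX_k^{3/4},\\
\|\nabla Y\|_{L^\infty_tL^4_x}&\le P,&\|\nabla^jY\|_{L^\infty_tL^4_x}&\le P\cX_k^{3/4}.
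\end{align*}
We estimate the triple products in \eqref{eq:Ek} in $L^4\times L^4\times L^2$ and integrate in time. Each term of the first sum is at most $P\cX_k^{7/4}$. So are the two equal terms $j=1$ and $j=k$ of the second sum. Its remaining terms involve fewer than $k$ derivatives of $Y$, and are at most $P\cX_k^{3/2}$. Gronwall's inequality yields $\cX_k^2\le P\cX_k^{7/4}$, so $\cX_k\le P$.

Finally, \eqref{eq:memory} and \eqref{eq:Moser} give $\Nz{\nabla^m\sigma}\le PE_m^{1/2}\le P$. Together with Proposition~\ref{pr:low}, this completes the proof of Theorem~\ref{th:exp}.

\section{Breakdown conditions on the vorticity}

Let $\Delta_j$, $j\in\mathbb Z$, be a fixed family of Littlewood-Paley projections onto frequencies of size $2^j$. We denote the $\dot B^0_{\infty,\infty}$-norm by
\[
\Ns\phi=\sup_j\Ni{\Delta_j\phi},
\]
and recall that $\Ns\phi\le C\|\phi\|_{BMO}\le C\Ni\phi$. Our main theorem is the following.

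\begin{thm}\label{th:main}
Let $\rho\ge0$, $\kappa\ge0$ and $m\ge3$, and let the data be admissible. For every finite $T\le T^*$ and every $t<T$,
\begin{equation}
\|\sigma(t)\|_m+\rho\|u(t)\|_m\le\exp\Big[K\exp\Big(C\int_0^t\Ns\omega\,ds\Big)\Big].\label{eq:double}
\end{equation}
In particular, if $T^*<\infty$, then
\[
\int_0^{T^*}\Ns\omega\,dt=\int_0^{T^*}\Ni\omega\,dt=\infty.
\]
Moreover, there is an absolute constant $c_0>0$ such that, if $T^*<\infty$,
\begin{equation}
\sum_{j=1}^n\int_0^{T^*}\Ni{\Delta_j\omega}\,dt\ge c_0n-K\qquad\text{for all }n\ge1.\label{eq:octave}
\end{equation}
\end{thm}

For data of arbitrary sign, let $\sigma_-\ge0$ denote the negative part of the least eigenvalue of $\sigma$.

\begin{thm}\label{th:sign}
Let $\rho=0$, and let $\sigma_0\in H^m$, $m\ge3$, be any symmetric tensor field. If $T^*<\infty$, then
\begin{equation}
\int_0^{T^*}\big(\Ns\omega+\Ns{\sigma_-}\big)\log\Big(e+\int_0^t\Ns\sigma\,ds\Big)\,dt=\infty.\label{eq:sign}
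\end{equation}
\end{thm}

In a creeping flow $\Ns\omega\le C\Ns\sigma$. Also $\Ns{\sigma_-}\le C\|\sigma\|_{BMO}$, because $\sigma_-$ is a Lipschitz function of $\sigma$. Thus \eqref{eq:sign} implies $\int_0^{T^*}\|\sigma\|_{BMO}\,dt=\infty$, and with it \eqref{eq:KMT}.

\subsection{Admissible data}

We prove Theorem~\ref{th:main}. Theorem~\ref{th:exp} with $m=3$ gives $\Nz{\nabla^2L}\le Ke^{C_1V}$, where $C_1>0$ is absolute. By Bernstein's inequality and the Biot-Savart law, for every $n\ge1$,
\begin{equation}
\Ni L\le C\Nz L+C\sum_{j=1}^n\Ni{\Delta_j\omega}+2^{-n/2}Ke^{C_1V}.\label{eq:split}
\end{equation}
At each time, choose the least $n\ge1$ for which $2^{n/2}\ge e^{C_1V}$. Then
\[
V'\le K+C\Nz L+C\Ns\omega\,(1+V).
\]
Since $\int_0^T\Nz L\le K$ by Proposition~\ref{pr:low}, we get $1+V\le K\exp(C\int_0^t\Ns\omega)$. Inserting this into Theorem~\ref{th:exp} gives \eqref{eq:double}.

Suppose now that $T^*<\infty$, and take $T=T^*$. By Theorem~\ref{th:exp}, the continuous function $V$ tends to infinity at $T^*$. Given $n$, choose $t_n$ with $e^{C_1V(t_n)}=2^{n/2}$. Integrating \eqref{eq:split} over $[0,t_n]$ with this fixed $n$, we obtain
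\[
\frac{n\log2}{2C_1}=V(t_n)\le K+C\sum_{j=1}^n\int_0^{t_n}\Ni{\Delta_j\omega}\,dt.
\]
This is \eqref{eq:octave}.

\medskip
{\bfseries Remark:} If $\kappa>0$, it suffices that $A(0)$ be positive semidefinite. Indeed, \eqref{eq:A} then makes $A$ positive definite at all positive times, and we may restart the solution at one of them.

\subsection{Data of arbitrary sign}

We prove Theorem~\ref{th:sign}. Take $T=T^*$, and put
\[
N=e+\|\sigma\|_2,\qquad R=e+\int_0^t\Ns\sigma\,ds,\qquad \chi_1=1+\Ni L+\Ni{\sigma_-}.
\]
The bound $\Ni\sigma\le P$ follows from \eqref{eq:A} for any data.

Consider an interval $I=[t_0,t_1]$ of length $\tau$ on which $\int_I\chi_1\le\eta_1$, where $\eta_1\le\eta/2$ is to be chosen. Let $\Xi=2+\int_I\Ni\sigma$. We claim that
\begin{equation}
\sup_IN\le C\,\Xi^3N(t_0).\label{eq:step}
\end{equation}
For $t\in I$ and $\Phi=\nabla X_{t,t_0}$, equation \eqref{eq:A} gives
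\[
\big|A(t)\circ X_{t,t_0}-e^{-\kappa(t-t_0)}\Phi A(t_0)\Phi^T\big|\le C,\qquad |\Phi^{\pm1}|\le C.
\]
Hence the values of $1+\Ni A$ on $I$ are comparable to one another, and $A(t_0)\ge-C\chi_1(t)\Id$ for every $t\in I$. Averaging over $I$,
\[
\tau\sup_I\Ni A\le C\,\Xi,\qquad A(t_0)\ge-C\eta_1\tau^{-1}\Id.
\]
Take $\zeta=\eta/(2\tau)$, and fix the absolute constant $\eta_1$ so small that $S=A(t_0)+\zeta\Id\ge\frac\zeta2\Id$.

We use the family formed by the three columns of $S^{1/2}$. It satisfies
\[
|H|\le C\zeta^{-1/2}|\nabla A|,\qquad |c|\le C\zeta^{-1/2}|S|^{1/2}|H|.
\]
By \eqref{eq:GN}, the hypotheses of Proposition~\ref{pr:block} hold with $M_0=C\,\Xi^2N(t_0)$. Since $g=0$, the proposition and \eqref{eq:curl} give $\sup_I\Nz{\nabla^2L}\le CM_0$. Applying \eqref{eq:transport} to $e^{\kappa(t-t_0)}A$, we get
\[
\sup_I\Nz{\nabla^2A}\le CN(t_0)+C\tau M_0\sup_I\Ni A\le C\,\Xi^3N(t_0).
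\]
Also $\frac d{dt}\Nz\sigma\le C(1+\Ni L)\Nz\sigma$, since $\Nz L\le\Nz\sigma$. This proves \eqref{eq:step}.

Divide $[0,t]$ into consecutive intervals $I_k$ with $\int_{I_k}\chi_1=\eta_1$, except that on the last one the integral may be smaller. By \eqref{eq:step}, $\log N(t)\le K+C\sum_k\log\Xi_k$. For the last two intervals we use $\log\Xi_k\le K+CV(t)$. For each of the others, let $R_k$ be the value of $R$ at the right endpoint of $I_k$. Since $\log(2+x)\le2\log R_k+x/R_k^2$ for $x\ge0$, and $R$ is nondecreasing,
\[
\log\Xi_k\le\frac2{\eta_1}\int_{I_{k+1}}\chi_1\log R+\int_{I_k}\frac{\Ni\sigma}{R^2}.
\]
Summing over $k$, and noting that $R\le P$, we obtain
\[
\log N+\log R\le K+CF,\qquad F(t)=\int_0^t\Big(\chi_1\log R+\frac{\Ni\sigma}{R^2}\Big)ds\ge V(t).
\]
The $L^2$ and $C^{1/2}$ norms of $L$, $\sigma$ and $\sigma_-$ are at most $CN$, and $\Ns L\le C\Ns\omega$. Applying \eqref{eq:log} to these three functions gives
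\[
F'\le(K+CF)\Big(1+\big(\Ns\omega+\Ns{\sigma_-}\big)\log R+\frac{R'}{R^2}\Big).
\]
The integral of $R'/R^2$ is at most $1$. If the integral in \eqref{eq:sign} were finite, then $F$, and hence $\Ni\sigma$, would be bounded on $[0,T^*)$. This contradicts the criterion \eqref{eq:KMT} of \cite{KMT}, and the theorem is proved.

\section{Discussion}

For an Oldroyd-B fluid with a positive conformation tensor, a singularity cannot be confined to the part of the stress that is balanced by the pressure. It must appear in the vorticity. By \eqref{eq:octave}, the time-integrated vorticity per octave of frequency is then bounded below on average, by a constant independent of the Reynolds and Weissenberg numbers.

The argument also applies to viscous magnetohydrodynamics without resistivity. This is \eqref{eq:model} with $\kappa=G=0$ and $\sigma=Y\otimes Y$, where the magnetic field $Y\in H^m$ is frozen and divergence-free. The invertibility of $S$ served only to define $c$, and for a single field \eqref{eq:bracket} holds with $c=0$. Taking $\gamma=\theta=0$ and $\Psi=|Y|^2$ in Section~\ref{sec:exp}, we obtain Theorems~\ref{th:exp} and~\ref{th:main} with $\|Y\|_m$ in place of $\|\sigma\|_m$.

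We have not decided whether admissible solutions in $H^m$ can break down at all. Nor do we know whether the vorticity alone controls breakdown for data of arbitrary sign. Where $A$ has a negative eigenvalue, short waves are amplified at a rate given by its size, and the dissipation \eqref{eq:diss} is lost. This is the reason for the term $\sigma_-$ in Theorem~\ref{th:sign}.

\appendix
\section{Some inequalities}\label{app}

\paragraph{Sobolev calculus inequalities (see, e.g., \cite{MB})}
The Gagliardo-Nirenberg and Agmon inequalities in $\R^3$ give
\begin{gather}
\Nf{\nabla\phi}^2\le C\Ni\phi\Nz{\nabla^2\phi},\qquad \Ni\psi^2\le C\Nz{\nabla\psi}\Nz{\nabla^2\psi},\label{eq:GN}\\
\Nf\psi\le C\Nz\psi^{1/4}\Nz{\nabla\psi}^{3/4}.\label{eq:Lad}
\end{gather}
Here $\psi$ vanishes at infinity and $\phi$ tends to a constant. Inequality \eqref{eq:Lad} also holds for functions with values in a Hilbert space. For $0\le i\le k$,
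\begin{equation}
\Nz{\,|\nabla^i\phi_1|\,|\nabla^{k-i}\phi_2|\,}\le C\big(\Ni{\phi_1}\Nz{\nabla^k\phi_2}+\Ni{\phi_2}\Nz{\nabla^k\phi_1}\big).\label{eq:Moser}
\end{equation}
Suppose that $D_t\phi$ is the sum of a fixed bilinear expression in $L$ and $\phi$ and a function of time. Then the Leibniz rule and \eqref{eq:Moser} give, for $k\ge1$,
\begin{equation}
\Nz{D_t\nabla^k\phi}\le C\big(\Ni L\Nz{\nabla^k\phi}+\Ni\phi\Nz{\nabla^kL}\big).\label{eq:transport}
\end{equation}
For a vector field $z$ with $\nabla z\in L^2$,
\begin{equation}
\Nz{\nabla z}^2=\tfrac12\Nz{\sk\nabla z}^2+\Nz{\tr\nabla z}^2.\label{eq:divcurl}
\end{equation}

\paragraph{The logarithmic inequality (cf.\ \cite{KOT})}
Separating the blocks with $|j|\le n$ gives $\Ni\phi\le(2n+1)\Ns\phi+C2^{-n/2}(\Nz\phi+\|\phi\|_{C^{1/2}})$. Hence
\begin{equation}
\Ni\phi\le C+C\Ns\phi\log\big(e+\Nz\phi+\|\phi\|_{C^{1/2}}\big).\label{eq:log}
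\end{equation}

\paragraph{Young's estimate (\cite{Young}, \cite[Ch.~1]{LCL})}
The $p$-variation on $[s,t]$ of a path $x$ in a Banach space is
\[
[x]_p=\sup\Big(\sum_i\|x(r_{i+1})-x(r_i)\|^p\Big)^{1/p},
\]
the supremum being over all partitions of $[s,t]$. Let $\mathcal B$ be a bounded bilinear map between Banach spaces, let $x$ and $y$ be Lipschitz paths, and let $p,q\ge1$ with $1/p+1/q>1$. Then
\begin{equation}
\Big\|\int_s^t\mathcal B(x,\dot y)\,dr\Big\|\le C_{p,q}\|\mathcal B\|\Big(\sup_{[s,t]}\|x\|+[x]_p\Big)[y]_q.\label{eq:Young}
\end{equation}

\end{document}
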